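# Closed-form traveling waves of the complex Ginzburg–Landau equation: an irreducibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling waves of the cubic and quintic complex Ginzburg–Landau equations with meromorphic squared modulus are known. We address the open problem of whether other waves can be written in closed form. We prove that the third-order traveling-wave equation is irreducible in the sense of Painlevé for all parameter values. It follows that every single-valued closed-form wave is elliptic or degenerate elliptic. Outside an explicit countable set of values of one real parameter, the same holds without assuming single-valuedness. We also treat parametric formulas, prove that the remaining waves are algebraically independent, and solve the closed-form problem for the Kuramoto–Sivashinsky equation.

## 1. Introduction

### 1.1 The problem and previous results

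Consider
$$iA_t+pA_{xx}+q|A|^2A+r|A|^4A-i\gamma A=0,\qquad p,q,r\in\mathbb C,\ \gamma\in\mathbb R,\tag{1}$$
in the cases CGL3 ($r=0$, $q/p\notin\mathbb R$) and CGL5 ($r/p\notin\mathbb R$). A traveling wave is a solution for which $Ae^{i\omega t}$ depends only on $\xi=x-ct$, with $c,\omega$ real. Put $M=|A|^2$. Let $W$ be the class of elliptic functions, rational functions of one exponential $e^{k\xi}$, and rational functions of $\xi$.

The best previous results concern meromorphic solutions.

- Eremenko [7] proved that all meromorphic traveling waves of the Kuramoto–Sivashinsky (KS) equation lie in $W$, and listed them.
- Conte and Ng [6] proved that, for CGL3 and CGL5, every $M$ meromorphic on $\mathbb C$ lies in $W$.
- Conte, Musette, Ng and Wu [4, 5] listed these waves for $\gamma\ne0$. There are eleven, and each requires constraints on the parameters.

The underlying question is whether other closed-form waves exist [3]. The authors of [4] suggest that every elementary observed pattern could have an analytic expression. In [5, §6] they propose building closed-form, single-valued, nonmeromorphic waves, in particular to describe van Hecke's homoclinic hole [8]. For KS, finding a closed form of the Laurent-series solution for arbitrary parameters is the problem posed in [14].

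Irreducibility theorems are known for the Painlevé equations, beginning with Nishioka [11] and Umemura [12], and for very general polynomial vector fields (Jaoui [9]). These do not cover (1). Darboux non-integrability is known for a special case of KS [10].

### 1.2 Notation

Put $n=1$ for CGL3 and $n=2$ for CGL5, and set
$$\nu=2/n,\qquad \sigma=\nu(\nu+2)/4 .$$
Write $c/p=\kappa_r-i\kappa$ with $\kappa_r,\kappa$ real, and $A=a(\xi)e^{i\kappa_r\xi/2-i\omega t}$. With $b=\bar a$, equation (1) becomes
$$a''=\kappa a'+F(ab)\,a,\qquad b''=\kappa b'+\bar F(ab)\,b,\tag{2}$$
where
$$F(M)=-(rM^2+qM+\omega-i\gamma)/p-\kappa_r^2/4+i\kappa\kappa_r/2$$
and $\bar F$ has the conjugate coefficients. The polynomial $F$ has degree $n$, and its leading coefficient $f$ is **not real**.

The point $y=(M,X,Y,Z)=(ab,\,a'b,\,ab',\,a'b')$ lies on the three-dimensional cone $Q=\{MZ=XY\}$ and satisfies
$$\begin{aligned}M'&=X+Y,& X'&=Z+\kappa X+MF(M),\\ Y'&=Z+\kappa Y+M\bar F(M),& Z'&=2\kappa Z+F(M)Y+\bar F(M)X.\end{aligned}\tag{3}$$

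A *wave* is any solution of (3) in $Q$ that is holomorphic on some disc. Since $M''=2Z+\kappa M'+M(F+\bar F)$, $X+Y=M'$ and $XY=MZ$, the field $\mathbb C(y)$ is a finite extension of $\mathbb C(M,M',M'')$. Its transcendence degree over $\mathbb C$ is the *order* of the wave. This is the least order of an autonomous algebraic differential equation satisfied by $M$.

Let $\varrho=\operatorname{Re}f/\operatorname{Im}f$. The equation
$$\alpha^2-(\nu+1)\varrho\,\alpha-\sigma=0\tag{4}$$
has two nonzero real roots. Each gives a pair of Fuchs indices
$$k_\pm=\tfrac12\big(7\pm\sqrt{1-24\alpha^2}\big)\ \ (n=1),\qquad k_\pm=\tfrac12\big(5\pm\sqrt{1-32\alpha^2}\big)\ \ (n=2).\tag{5}$$
Call $\varrho$ *exceptional* if $k_\pm$ are rational for one of the roots. The exceptional values form a countable set, contained in $|\varrho|>3.19$ for CGL3 and in $|\varrho|>2.03$ for CGL5.

**Definition.** A function is *in closed form* if it lies in the last field of a chain $\mathbb C=K_0\subset\dots\subset K_m$ of finitely generated fields of meromorphic functions on a disc, closed under differentiation, in which each step is of one of two kinds:

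- **(A)** $\operatorname{trdeg}(K_j/K_{j-1})\le2$;
- **(B)** $K_j=K_{j-1}(g)$, where $g$ takes values in a complex algebraic group and its logarithmic derivative $g'g^{-1}$ has coordinates in $K_{j-1}$.

It is in *restricted closed form* if the steps (A) can be taken of transcendence degree at most 1.

Steps (B) include quadratures, exponentials, solving linear equations of any order, and substitution into abelian functions. Steps (A) include algebraic operations and solving any algebraic differential equation of order at most two. So closed forms include all classical functions in the sense of Painlevé and Umemura, and also the Painlevé transcendents. Branch points and essential singularities are allowed.

### 1.3 New results

All differential fields below contain $\mathbb C$ among their constants.

**Theorem 1 (irreducibility, for all parameters).** Let $y\in Q$ be a solution of (3) in an extension of a differential field $K$. Then $\operatorname{trdeg}(K(y)/K)\neq2$. If this degree is 1, then $y$ lies on one of finitely many algebraic curves, defined over $\mathbb C$ and depending only on the parameters.

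Thus a nonconstant wave has order 1 or 3, and a wave of order 3 has transcendence degree 0 or 3 over every differential field.

**Theorem 2 (closed forms).** For a nonconstant wave, $M$ is in closed form if and only if the wave has order 1. In that case $M\in W$, provided that $M$ is single-valued **or** $\varrho$ is not exceptional.

Here single-valued means that analytic continuation along a closed path, whenever possible, returns the same germ.

So the closed-form, single-valued, nonmeromorphic waves sought in [5] do not exist for any parameter values. For non-exceptional $\varrho$ and $\gamma\ne0$, the list in [5] contains all closed-form waves with nonconstant modulus. That list contains no CGL3 homoclinic hole, so for these parameters van Hecke's hole has no closed form.

**Theorem 3 (parametric formulas).** Suppose that
$$F(M)\not\equiv fM^n-\sigma\kappa^2/(\nu+1)^2.\tag{6}$$
If there is a nonconstant function $\xi(\tau)$ such that $\xi(\tau)$ and $M(\xi(\tau))$ are both in restricted closed form, then the wave has order at most 1.

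This covers implicit formulas $\xi=h(M)$. Condition (6) is necessary (§6).

**Theorem 4 (independence).** Take finitely many waves of order 3 on a common disc, possibly for different parameters, each with non-exceptional $\varrho$. If no two of the squared moduli $M_j$ have a constant ratio, then all the functions $M_j,M_j',M_j''$ are algebraically independent over $\mathbb C$.

Hence no algebraic superposition formula links such waves.

**Theorem 5 (KS).** For all complex coefficients with $\beta_3\ne0$, every closed-form solution of
$$\beta_3u'''+\beta_2u''+\beta_1u'+u^2/2+\beta_0=0$$
lies in $W$. It is therefore constant or in Eremenko's list.

**What is not proved.** For exceptional $\varrho$, I do not exclude that some of the finitely many curves of Theorem 1 carry waves with algebraic branch points. Single-valued waves that are not in closed form are not classified.

**Method.** Passing to highest-weight terms is the method used for the Painlevé equations [11, 12]. The link between weights of first integrals and Fuchs indices goes back to Yoshida [13]. In order three one must also control invariant curves over arbitrary differential fields, and we do this by a dimension count at the poles (§4). Section 6 is inspired by Casale's use of Lie pseudogroups [2], but does not rely on that theory.

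## 2. The poles

Write $V$ for the vector field (2) on $\mathbb C^4$ and for the induced field (3) on $Q$.

Give $a,a'$ *charge* $1$ and $b,b'$ charge $-1$. The polynomials of charge zero form the ring $R=\mathbb C[Q]$. The variety $Q$ is normal, and its only singular point is $0$. Moreover $Q\setminus0$ is the quotient of $(\mathbb C^2\setminus0)^2$ by a free action of $\mathbb C^*$, so it is simply connected.

Give $a,b$ *weight* $\nu/2$ and $a',b'$ weight $\nu/2+1$. The coordinates of $y$ then have weights $(w_j)=(\nu,\nu+1,\nu+1,\nu+2)$. Let $E$ and $\Gamma$ be the Euler vector fields of weight and charge.

Let $V_0$ be $V$ with $\kappa=0$ and $F=fM^n$. It raises weight by exactly 1, while $V-V_0$ does not raise weight. We have
$$V_0(y)\neq0\quad\text{for } y\in Q\setminus0.\tag{7}$$
Indeed, $V_0(X-Y)=(f-\bar f)M^{n+1}$, so $M=0$ at a zero. Then $Z=0$ and $X+Y=XY=0$.

A *balance* is a point of $Q\setminus0$ at which $V_0=-E$. There $M\neq0$, since otherwise $X+Y=XY=0$ and then $Z=0$. Write the point as $m(1,\lambda,\mu,\lambda\mu)$. The conditions become
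$$\lambda+\mu=-\nu,\qquad fm^n=\lambda(\lambda-1),\qquad \bar fm^n=\mu(\mu-1).$$
With $\lambda=-\nu/2+i\alpha$ and $\mu=-\nu/2-i\alpha$, these say that $\alpha$ solves (4) and $m^n=-(\nu+1)\alpha/\operatorname{Im}f$. So there are $n$ balances for each root $\alpha$.

For each balance introduce local coordinates $(s,x_1,x_2)$ by
$$M=ms^{-\nu},\qquad X/M=(\lambda+x_1)/s,\qquad Y/M=(\mu+x_2)/s.\tag{8}$$
Put $J(x)=1-(x_1+x_2)/\nu$. System (3) becomes
$$s'=J(x),\qquad sx'=\Xi(x)+O(s).\tag{9}$$
The $O(s)$ term is polynomial, and is absent for $V_0$. Here
$$\Xi_1=(\lambda+x_1)J(x)-(\lambda+x_1)^2+\lambda(\lambda-1),$$
and $\Xi_2$ is the same expression with $\mu,x_2$. The linear part of $\Xi$ at $0$ is
$$\mathcal A=\begin{pmatrix}1-2\lambda-\lambda/\nu&-\lambda/\nu\\-\mu/\nu&1-2\mu-\mu/\nu\end{pmatrix}.$$
Its eigenvalues are the numbers (5), since its trace and determinant are
$$k_++k_-=2\nu+3,\qquad k_+k_-=(\nu+1)(\nu+2)+2n(\nu+1)\alpha^2.\tag{10}$$

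We note two consequences.

- Real indices lie strictly between $\nu+1$ and $\nu+2$. In particular no index is an integer.
- One root of (4) has $\alpha^2\ge\sigma\ge3/4$, and its indices are not real. So at most $n$ balances have rational indices.

Since no index is a positive integer, the Briot–Bouquet existence theorem gives a unique convergent series $\varphi$ with $\varphi(0)=0$ such that the curve $x=\varphi(s)$ is invariant under (9). Put $z=x-\varphi(s)$. Then
$$sz'=\big(\mathcal A+O(s,z)\big)z.\tag{11}$$
Let $z_\pm$ be linear eigencoordinates for $\mathcal A$, or any linear coordinates if $k_+=k_-$.

## 3. There are no invariant surfaces

Call a polynomial *bihomogeneous* if it is homogeneous in both weight and charge.

**Lemma 6.** If $P\in\mathbb C[a,a',b,b']$ is bihomogeneous and $V_0P=\Lambda P$ for a polynomial $\Lambda$, then $P$ is constant.

*Proof.* The irreducible factors of $P$ have the same properties. So suppose $P$ is irreducible, of weight $N>0$ and charge $e$. The cofactor $\Lambda$ has weight 1 and charge 0. Hence $\Lambda=\ell M$, with $\ell=0$ if $n=1$.

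*Step 1: $e=\ell=0$ and $N=2\nu+3$.* Take a balance with $\alpha^2\geq3/4$. In the local coordinates $(a,s,x)$ on $\mathbb C^4$,
$$P=a^es^{e\nu/2-N}\tilde P(x),$$
and $\tilde P$ is squarefree because $P$ is. The equation $V_0P=\ell MP$ becomes $\Xi\tilde P=h\tilde P$, where $h$ is a polynomial and $h(0)=N-ie\alpha+\ell m$.

As $k_+/k_-\notin\mathbb R$, Poincaré's theorem gives coordinates in which $\Xi=k_+u\partial_u+k_-v\partial_v$. Distinct monomials have distinct eigenvalues. So there is a power series $g$ with $\Xi g=h-h(0)$, and the eigenvector $\tilde Pe^{-g}$ is a multiple of a monomial. This monomial is squarefree. Therefore
$$N-ie\alpha+\ell m=j_+k_++j_-k_-,\qquad j_\pm\in\{0,1\}.\tag{12}$$

If $n=1$, then $N$ is a positive integer and $N=7(j_++j_-)/2$. So $j_\pm=1$, $N=7$ and $e=0$.

If $n=2$, add the equations (12) for the two balances $\pm m$:
$$2N-2ie\alpha=I_+k_++I_-k_-,\qquad I_\pm\in\{0,1,2\}.$$
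The imaginary parts give
$$e^2=(I_+-I_-)^2\Big(2-\frac1{16\alpha^2}\Big).$$
The last factor lies in $[23/12,2)$ and $e$ is an integer, so $I_+=I_-$ and $e=0$. Then $N$ is a positive integer and $2N=5I_+$. Hence $I_\pm=2$ and $N=5$, and (12) gives $\ell=0$.

*Step 2: no nonzero $P\in R$ of weight $2\nu+3$ satisfies $V_0P=0$.* For $n=1$, every element of this weight has the form
$$P=M^{n+1}(c_1X+c_2Y)+Z(c_3X+c_4Y).\tag{13}$$
For $n=2$, $V_0$ commutes with $y\mapsto-y$, so it kills the odd and even parts of $P$ separately. The odd part is a combination of $M^5,M^2Z,MX^2,MY^2$. If it were nonzero, its factor $a$ would divide $V_0a=a'$, which is false. So $P$ again has the form (13).

The coefficients of $Z^2$, $M^nX^2$, $M^nY^2$ and $M^nXY$ in $V_0P$ give
$$c_3+c_4=0,\qquad (n+1)c_1+\bar fc_3=0,\qquad (n+1)c_2+fc_4=0,$$
$$(n+2)(c_1+c_2)+2fc_3+2\bar fc_4=0.$$
Thus $\big(2+\frac{n+2}{n+1}\big)(f-\bar f)c_3=0$, and all $c_j$ vanish. ∎

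**Proof of Theorem 1, first assertion.** We may assume $K$ is algebraically closed. Let $D$ be the derivation of $K[a,a',b,b']$ that extends the derivation of $K$ and acts as $V$ on the variables.

Suppose the transcendence degree is 2. The ideal of $y$ in $K\otimes R$ is $D$-stable and defines a surface in $Q$. It generates a $D$-stable ideal of $K[a,a',b,b']$ whose zero set has a three-dimensional component $\{P=0\}$. The irreducible polynomial $P$ is homogeneous in charge.

In characteristic zero, minimal primes over a $D$-stable ideal are $D$-stable. So $DP=\Lambda P$, where $\Lambda$ has weight at most 1. Differentiating coefficients does not raise weight. Hence the highest-weight part $P_0$ of $P$ satisfies $V_0P_0=\Lambda_1P_0$, where $\Lambda_1$ is the part of $\Lambda$ of weight 1.

This is a polynomial system over $\mathbb C$ in the coefficients of $P_0$ and $\Lambda_1$. By the Nullstellensatz it has a complex solution with $P_0$ nonconstant. This contradicts Lemma 6. ∎

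## 4. Invariant curves

Let $K$ be an algebraically closed differential field, and let $\mathbb K$ be the field of Puiseux series in $\tau$ over $K$. Give $\mathbb K$ a derivation
$$D=\delta+g\,\partial_\tau,\qquad g\in\mathbb K,\tag{14}$$
where $\delta$ differentiates the coefficients. Write $\operatorname{val}$ for the valuation, and $o(1)$ for terms of positive valuation.

**Lemma 7.** Suppose $y\in Q(\mathbb K)$ has a pole and $Dy=V(y)$. Then $y$ is given by (8) for some balance, with $s,x=o(1)$. Normalize $\operatorname{val}s=1$. Either $z=0$, or the indices of that balance are rational and $\operatorname{val}z_\pm\ge k_\pm$.

*Proof.* Choose a positive rational power $t$ of $\tau$ such that $y_j=t^{-w_j}\eta_j$, where $\eta=\eta^0+o(1)$ and $\eta^0\in Q(K)\setminus0$. Since $tD\eta=o(1)+(Dt)\,o(1)$, the differential equation gives
$$-(Dt)\big(E(\eta^0)+o(1)\big)=V_0(\eta^0)+o(1).$$
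We have $E(\eta^0)\ne0$, and $V_0(\eta^0)\ne0$ by (7). So $Dt=\epsilon+o(1)$ with $\epsilon\in K^*$, and $(\epsilon^{-w_j}\eta_j^0)_j$ is a balance. The computation in §2 shows that the balances over $K$ are those over $\mathbb C$. Thus (8) holds with $s=(t/\epsilon)(1+o(1))$ and $x=o(1)$.

If $h=(h_0+o(1))t^\theta$, then $sDh=(\theta h_0+o(1))t^\theta$. So if $z\neq0$, the leading terms of (11) show that the rational number $\operatorname{val}z$ is an eigenvalue of $\mathcal A$. Both indices are then rational, and $\operatorname{val}z\ge k_-$.

If $k_+>k_-$, the error term in (11) has valuation at least $k_-+1>k_+$. The equation for $z_+$ then rules out $\operatorname{val}z_+<k_+$. ∎

**Corollary 8.** If $\varrho$ is not exceptional, every solution of (3) in Puiseux series in $\xi$ is a Laurent series, and only finitely many such solutions have a pole at $0$.

*Proof.* If there is a pole, then $z=0$, and $s'=J(\varphi(s))$ determines $s$ as a power series in $\xi$. If there is no pole, let $\theta$ be the smallest non-integer exponent in $y$, if one exists. The exponent $\theta-1$ would occur in $y'$ but not in $V(y)$, which is impossible. ∎

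**Lemma 9.** There is a nonzero $P_*\in R$, depending only on the parameters, such that $\operatorname{val}P_*(y)>0$ for every $K$, $D$ and $y$ as in Lemma 7.

*Proof.* Let $R_{\le N}$ be the space of elements of weight at most $N$. The ring $R$ has four generators of weights $w_j$ and one relation of weight $2\nu+2$. So, as $N\to\infty$,
$$\dim R_{\le N}\sim\frac{2\nu+2}{\nu(\nu+1)^2(\nu+2)}\cdot\frac{N^3}6=\frac{n}{(\nu+1)(\nu+2)}\cdot\frac{N^3}6 .$$
At each balance, an element $P\in R_{\le N}$ has an expansion
$$P=s^{-N}\sum_{h,j,l\ge0}c_{hjl}(P)\,s^hz_+^jz_-^l,$$
where the $c_{hjl}$ are complex linear forms. Impose the following conditions.

- At a balance whose indices are not rational: $c_{h00}(P)=0$ for $h\le N$.
- At a balance whose indices are rational: $c_{hjl}(P)=0$ for $h+jk_++lk_-\le N$.

By Lemma 7 these conditions imply $\operatorname{val}P(y)>0$.

The first kind gives $O(N)$ conditions. The second kind occurs at no more than $n$ balances, all with the same indices, and gives at most
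$$\frac{n}{k_+k_-}\cdot\frac{N^3}6+O(N^2)$$
conditions. By (10), $k_+k_->(\nu+1)(\nu+2)$. So for large $N$ there are fewer conditions than unknowns. ∎

**Proof of Theorem 1, second assertion.** Again take $K$ algebraically closed. Now $K(y)$ is the function field of a smooth projective curve over $K$, and $y$ has at least one pole on this curve.

At any pole, a local parameter $\tau\in K(y)$ embeds $K(y)$ in $K((\tau))$. The derivation is given by (14) with $g=\tau'$: the two derivations agree on $K(\tau)$, over which $K(y)$ is algebraic. By Lemma 9, $P_*(y)$ vanishes at every pole of $y$. It is regular elsewhere, so $P_*(y)=0$.

Thus $y$ lies in the set $\{V^jP_*=0\text{ for all }j\ge0\}$. This is a proper algebraic subset of $Q$ defined over $\mathbb C$, and its components are invariant. None is a surface, since its generic point would contradict the first assertion. So the set consists of finitely many curves and points. ∎

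## 5. Proof of Theorem 2

A wave of order 1 is in closed form, by a single step (A).

Conversely, suppose that $M$ is in closed form and that $y$ has order 3. Let $j$ be least such that $y$ is algebraic over $K_j$, and let $K$ be the algebraic closure of $K_{j-1}$. By Theorem 1, $y$ has transcendence degree 3 over $K$. So the step is of kind (B), with $K_j=K_{j-1}(g)$.

Put $L=K(g,y)$. Let $\tilde L$ be a second copy of $L$, with corresponding element $\tilde g$, and work in the differential field of fractions of the domain $L\otimes_K\tilde L$. There $y$ has transcendence degree 3 over $\tilde L$.

The elements $g$ and $\tilde g$ have the same logarithmic derivative. So the coordinates $c_1,\dots,c_d$ of $\tilde g^{-1}g$ have derivative zero, and $y$ is algebraic over $\tilde L(c_1,\dots,c_d)$. Adjoin the $c_l$ one at a time. Each field obtained is a differential field, and each step lowers the transcendence degree of $y$ by at most one. That degree must therefore take the value 2, contrary to Theorem 1. Hence the order is 1.

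Now let $C$ be the smooth projective curve with function field $\mathbb C(M,M')$. Locally, the wave inverts the integral of the differential $d\xi=dM/M'$ on $C$.

Suppose $d\xi$ has a zero of order $l\ge1$. Continue the wave along a path in $C$ to that point. There $(\xi-\xi_0)^{1/(l+1)}$ is a local parameter. Since $M$ and $M'$ generate the function field, $M$ is a Puiseux series in $\xi-\xi_0$ that is not a Laurent series. This is impossible if $M$ is single-valued. By Corollary 8 it is also impossible if $\varrho$ is not exceptional.

So $d\xi$ has no zeros. Either $C$ has genus 1 and $d\xi$ is holomorphic, or $C=\mathbb P^1$ and $d\xi$ equals $dT$ or $dT/(kT)$ in a suitable coordinate $T$. In each case $M\in W$. ∎

## 6. Proof of Theorem 3

We show that a parametric formula for a wave of order 3 would produce a finite-dimensional algebraic family of invariant analytic surfaces. We first rule out such families.

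Let $Q^\circ=Q\setminus\{V=0\}$. The removed set contains $0$ and, by Theorem 1, has codimension at least 2. So $Q^\circ$ is smooth and simply connected.

Let $\mathcal J_l$ be the smooth algebraic variety of $l$-jets of germs of smooth invariant analytic surfaces in $Q^\circ$. In flow-box coordinates $(\xi,u,v)$, where $V=\partial_\xi$, such a surface is a cylinder over a curve in the $(u,v)$-plane. Therefore:

- $\mathcal J_0=Q^\circ$, and $\dim\mathcal J_l=l+3$;
- $\mathcal J_1\to\mathcal J_0$ is a $\mathbb P^1$-bundle;
- $\mathcal J_l\to\mathcal J_{l-1}$ is a bundle of affine lines for $l\ge2$.

The local flow of $V$ acts on all these bundles.

**Proposition 10.** Under (6), no $\mathcal J_l$ contains an invariant algebraic hypersurface.

*Proof.* For $l=0$ this follows from Theorem 1. Let $l\ge1$ be least such that $\mathcal J_l$ contains an irreducible invariant hypersurface $H$. By minimality, $H$ dominates $\mathcal J_{l-1}$.

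**Case $l=1$.** The branch locus of $H\to Q^\circ$ is invariant, so it has codimension at least 2. Its complement is simply connected, so $H$ has degree one. Thus $H$ is an invariant rational field of planes containing $V$.

Its pullback to $\mathbb C^4$ is the kernel of a polynomial 1-form $\Omega$ with coprime coefficients, homogeneous in charge. It satisfies
$$\Omega(\Gamma)=\Omega(V)=0,\qquad L_V\Omega=\Lambda\Omega,$$
where $\Lambda$ is a polynomial of weight at most 1.

The highest-weight part $\Omega_0$ kills $\Gamma$ and $V_0$, and $L_{V_0}\Omega_0=\Lambda_1\Omega_0$. Since $[E,V_0]=V_0$, we get $V_0(\Omega_0(E))=\Lambda_1\Omega_0(E)$. The polynomial $\Omega_0(E)$ has positive weight, so it vanishes by Lemma 6.

Put $\Theta=\iota_E\iota_\Gamma\iota_{V_0}\mathrm{vol}$, where $\mathrm{vol}$ is the standard volume form. This 1-form vanishes only over $0\in Q$ and over the weighted scaling orbits of the balances, hence in codimension 2. So $\Omega_0=h\Theta$ for a polynomial $h$. Since $V_0$ is divergence-free and commutes with $\Gamma$, we have $L_{V_0}\Theta=0$. Lemma 6 now shows that $h$ is constant. Normalize $\Omega_0=\Theta$.

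We need a division fact: every polynomial 1-form killing $\Gamma$ and $V_0$ equals $\iota_S\iota_\Gamma\iota_{V_0}\mathrm{vol}$ for a polynomial vector field $S$. Indeed, $\Gamma\wedge V_0$ vanishes only on the $a$-axis and the $b$-axis. On their complement $U$, local solutions $S$ exist and differ by sections of $\mathcal O\Gamma\oplus\mathcal OV_0$. The axes have codimension 3, so $H^1(U,\mathcal O)=0$. Hence there is a solution on $U$, and it extends to $\mathbb C^4$.

Starting from $\Omega$, repeatedly apply this fact to the highest-weight part and subtract the corresponding form with $V$ in place of $V_0$. We obtain $\Omega=\iota_S\iota_\Gamma\iota_V\mathrm{vol}$, where $S-E$ has charge zero and negative weight. The only possibility is
$$S=E+c_1a\,\partial_{a'}+c_2b\,\partial_{b'} .$$

The field $T=[S,V]-V$ lies in $\ker\Omega$. Since $\Omega$ has no zeros in codimension 1, we have $T=h_0S+h_1\Gamma+h_2V$ with polynomial coefficients. Now $T$ has weight at most 0, and $E,\Gamma,V_0$ are generically independent. So $h_2=0$ and $h_0,h_1$ are constants. Direct computation gives
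$$Ta=c_1a,\qquad Ta'=-(c_1+\kappa)a'+\big(\kappa c_1+\nu MF_M-2F\big)a,$$
where $F_M=dF/dM$. Comparing coefficients,
$$c_1=\tfrac\nu2h_0+h_1,\qquad -\kappa=(\nu+1)h_0+2h_1,\qquad \nu MF_M-2F=(h_0-\kappa)c_1 .$$
The same computation for $b$ gives $-\kappa=(\nu+1)h_0-2h_1$. Hence $h_1=0$ and
$$\nu MF_M-2F=2\sigma\kappa^2/(\nu+1)^2.$$
This forces $F=fM^n-\sigma\kappa^2/(\nu+1)^2$, contrary to (6).

For $l\geq2$, the barycenters of the fibers of $H$ define an invariant rational section of $\mathcal J_l\to\mathcal J_{l-1}$. Its polar divisor is invariant, hence empty. So the section is regular.

**Case $l=2$.** In a flow box the section is an equation $v''=\Phi(u,v,v')$, polynomial in $v'=dv/du$. Regularity after exchanging $u$ and $v$ forces degree at most 3 in $v'$. Such an equation is a projective connection.

We use the following classical theorem of R. Liouville and Cartan [1]. A projective connection on a surface has a natural curvature tensor $(L_1du+L_2dv)\otimes(du\wedge dv)$, computed rationally from its coefficients and their derivatives. If the tensor vanishes, there are local charts to $\mathbb P^2$, unique up to $\mathrm{PGL}_3$, that send the solutions to lines.

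Here the tensor is algebraic, since it can be computed on the transversals $M=\text{const}$. If it were nonzero, its kernel would give an invariant hypersurface in $\mathcal J_1$. So it vanishes.

As $Q^\circ$ is simply connected, the charts glue to a holomorphic submersion $Q^\circ\to\mathbb P^2$ that is constant on trajectories. Every loop in a trajectory therefore has trivial holonomy. But by (11), a small loop $|s|=\text{const}$ in the trajectory $z=0$ has holonomy multipliers $e^{2\pi ik_\pm}\ne1$. This is a contradiction.

**Case $l\ge3$.** Over one point of $Q^\circ$, the section is given in the two charts by polynomials
$$v^{(l)}=\Phi(v',\dots,v^{(l-1)}),\qquad u^{(l)}=\Psi(u',\dots,u^{(l-1)}),$$
where $u(v)$ is the inverse function of $v(u)$.

Give $v^{(j)}$ degree $j-1$. By induction, for $j\ge2$, $u^{(j)}$ is homogeneous of degree $j-1$. It equals $-v^{(j)}/v'^{\,j+1}$ plus terms with at least two factors from $v'',v''',\dots$. Moreover, $u^{(l)}$ contains the term $C_l\,v''v^{(l-1)}/v'^{\,l+2}$, where $C_3=3$ and $C_l=\binom{l+1}2$ for $l\ge4$.

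Let $\Phi_1(v')$ and $\Psi_1(u')$ be the coefficients of $v''v^{(l-1)}$ in $\Phi$ and of $u''u^{(l-1)}$ in $\Psi$. Comparing coefficients of $v''v^{(l-1)}$ in the two expressions for $u^{(l)}$ gives
$$\Psi_1(1/v')\,v'^{\,-l-3}=-\Phi_1(v')\,v'^{\,-l-1}+C_l\,v'^{\,-l-2}.$$
The power $v'^{\,-l-2}$ occurs only in the last term, a contradiction. ∎

**Proof of Theorem 3.** Suppose the wave has order 3. Regard $y$ as a function of $\tau$, and put $\delta=d/d\tau$. Concatenating the two chains gives a restricted chain over whose last field $y$ is algebraic. Let $j$ be least such that $y$ is algebraic over $K_j$. Put $K=K_{j-1}$ and $L=K_j(y)$. Then $\delta y$ is a nonzero $L$-multiple of $V(y)$.

The $L$-vector space $\operatorname{Der}_K(L)$ is stable under $[\delta,\cdot\,]$. We claim it has a basis of derivations $\partial$ with $[\delta,\partial]\in L\partial$.

This is clear if it has dimension one. For a step (B), the map $\vartheta(\partial)=g^{-1}\partial g$ embeds it in $\mathfrak g\otimes L$, where $\mathfrak g$ is the Lie algebra of the group. The Maurer–Cartan identity gives
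$$\delta\vartheta(\partial)-\vartheta([\delta,\partial])=\operatorname{Ad}(g^{-1})\,\partial(\delta g\cdot g^{-1})=0 .$$
So the image of $\vartheta$ is $\delta$-stable, and its reduced echelon basis is killed by $\delta$. The corresponding derivations commute with $\delta$. This proves the claim.

Suppose $\partial y$ were proportional to $V(y)$ for every basis element. Then $\operatorname{trdeg}(K(y)/K)=1$, and some $K$-derivation of $L$ would send $y$ to $V(y)$. Theorem 1, applied to that derivation, would put $y$ on a curve defined over $\mathbb C$. So for some basis element $\partial$, the vectors $\partial y$ and $V(y)$ are independent.

Let $\mathcal X$ be a smooth variety with function field $L$. After shrinking $\mathcal X$, the fields $\delta$ and $\partial$ span a two-dimensional foliation. The dominant map $y:\mathcal X\to Q^\circ$ sends germs of its leaves to smooth invariant surfaces. Taking their jets gives rational maps $\mathcal X\to\mathcal J_l$ whose images have invariant closures.

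For large $l$ these maps are not dominant, by dimension. For the first such $l$, the closure of the image dominates $\mathcal J_{l-1}$, so it is a hypersurface. This contradicts Proposition 10. ∎

**Necessity of (6).** Suppose (6) fails. If $\kappa=0$, then $V=V_0$. Otherwise put $k=\kappa/(\nu+1)$ and substitute $a=e^{\nu k\xi/2}\,\tilde a(e^{k\xi}/k)$, and likewise for $b$. This reduces $V$ to $V_0$. By (9), the system $V_0$ is solved parametrically by the first-order equation $dx_2/dx_1=\Xi_2/\Xi_1$ followed by quadratures.

## 7. Proof of Theorem 4

Take a minimal algebraically dependent family $y^0,\dots,y^d$, so $d\ge1$. By Theorem 1, each member is algebraic over the field generated by the others, and those others are independent.

Thus $y^0$ is a multivalued algebraic map $Q^d\to Q$ of generic rank 3. It satisfies $\mathcal Vy^0=V^0(y^0)$, where $V^j$ is the vector field of $y^j$ and $\mathcal V=V^1+\dots+V^d$.

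*The map $y^0$ is polynomial.* The field $\mathcal V$ has no invariant hypersurface. Indeed, the generic point of one would be a $d$-tuple of solutions of total transcendence degree $3d-1$. Adjoining these solutions one at a time would produce a relative degree 2.

So at a general point of any hypersurface there are local coordinates $(\xi,\mathbf c)$ in which $\mathcal V=\partial_\xi$ and the hypersurface is $\{\xi=0\}$. Each branch of $y^0$ is a Puiseux series in $\xi$, with coefficients holomorphic in $\mathbf c$, that solves (3). If it had a pole, Corollary 8 would make it independent of $\mathbf c$, contradicting rank 3. So it has no pole, and by the same corollary it is holomorphic.

Hence $y^0$ is finite and unramified outside a set of codimension 2. Since $(Q\setminus0)^d$ is simply connected and $Q^d$ is normal, $y^0$ is a polynomial map. In the same way, each $y^j$ is a polynomial in the others.

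*The function $M_0$ is linear.* Grade $\mathbb C[Q^d]$ using the weights of each factor. Let $\rho$ be the largest of the ratios $\operatorname{weight}(y^0_j)/w_j$, where $w_j$ are the weights for $V^0$. Let $\eta_j$ be the part of $y_j^0$ of weight $\rho w_j$. Then $\eta$ is a nonzero polynomial map to $Q$.

If $\rho>1$, the terms of weight $\rho(w_j+1)$ in $\mathcal Vy^0=V^0(y^0)$ give $V^0_0(\eta)=0$, contrary to (7). So $\rho\le1$. Number the waves so that $y^0$ has the smallest $\nu$. Then
$$M_0=c_0+c_1M_1+\dots+c_dM_d .$$

Finally, fix any values of $y^2,\dots,y^d$. The map $y^1\mapsto y^0$ is a polynomial automorphism of $Q$, so it fixes the unique singular point $0$. Hence $M_0$ vanishes whenever $y^1=0$. It follows that $M_0=c_1M_1$, contrary to the hypothesis. ∎

## 8. Proof of Theorem 5

After rescaling $u$, the equation reads $u'''=u^2+b_2u''+b_1u'+b_0$. Work on $\mathbb C^3$ in place of $Q$, with no charge, and give $u,u',u''$ the weights $3,4,5$. The leading field $V_0=(u',u'',u^2)$ vanishes only at $0$.

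There is one balance, with chart
$$u=-60s^{-3},\qquad u'=(180+x_1)s^{-4},\qquad u''=(-720+x_2)s^{-5}.$$
It gives (9) with
$$J=1+\frac{x_1}{180},\qquad \mathcal A=\begin{pmatrix}8&1\\-20&5\end{pmatrix},\qquad k_\pm=\frac{13\pm i\sqrt{71}}2 .$$

We check Lemma 6. There are no polynomials of weight 1, so $\Lambda=0$. Equation (12) becomes $N=j_+k_++j_-k_-$, so $N=13$. Thus
$$P=c_1u^3u'+c_2uu''^2+c_3u'^2u''.$$
The equation $V_0P=0$ gives $3c_1+c_3=c_1+2c_2=c_2+2c_3=0$, so $P=0$.

The indices are not rational. So Lemma 7 always gives $z=0$, and Lemma 9 imposes only $N+1$ conditions on a space whose dimension grows like $N^3$. The proofs of Theorems 1 and 2 now apply unchanged, with no exceptional case. ∎
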